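\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\nsyn}{\mathrm{nsyn}}
\newcommand{\natm}{\mathrm{natm}}
\newcommand{\nres}{\mathrm{nres}}
\newcommand{\Msyn}{M_{\mathrm{syn}}}
\newcommand{\Matm}{M_{\mathrm{atm}}}
\newcommand{\Mres}{M_{\mathrm{res}}}
\newcommand{\qedb}{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{The Cost of Atomicity in Nondeterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

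\begin{abstract}
We determine how many states are needed to make a nondeterministic finite
automaton (NFA) ``atomic'', in the sense that each state accepts a union of
atoms of the language. For $n$-state NFAs over any alphabet with at least two
letters, the worst case is $(1+o(1))\binom{n}{\lfloor n/2\rfloor}$ states.
We prove the same bound for the wider class of ``subatomic'' NFAs, whose states
accept unions of syntactic classes. Over one letter the worst case is
$\Theta(n^2)$ for both classes. The separations known to us before were two
examples, each showing the loss of one state. We also obtain the worst-case
cost of replacing an NFA by one whose subset construction is minimal.
\end{abstract}

\begin{keyword}
atoms \sep nondeterministic automata \sep regular languages \sep
state complexity
\end{keyword}

\end{frontmatter}

\section{Introduction}

A regular language may have many minimal nondeterministic finite automata
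(NFAs), and finding one is computationally hard~\cite{JiRa93}. It is therefore
natural to search only among NFAs whose states can be described in terms of the
language itself. Brzozowski and Tamm~\cite{BrTa14} introduced one such class,
the atomic NFAs, in which every state accepts a Boolean combination of left
quotients. They showed that the subset construction turns an NFA into a minimal
deterministic automaton exactly when the reverse of the NFA is atomic.
They also refuted a claim of Sengoku~\cite{Sen92} by exhibiting a language that
has a four-state NFA, but whose smallest atomic NFA has five states; see
also~\cite{BrTa13}.

Myers, Milius and Urbat~\cite{MMU21} later defined the wider class of subatomic
NFAs, and observed that nearly all the structural results on minimal NFAs
produce automata in this class. By exhaustive search they showed that a certain
language with a five-state NFA has no five-state subatomic NFA.
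The minimization problems for both classes were studied by Myers and
Urbat~\cite{MyUr21}. We know of no earlier proof that either restriction can
cost more than one state. For residual NFAs an exponential gap was found by
Denis, Lemay and Terlutte~\cite{DLT02}, but these form a subclass of the atomic
NFAs, and so that lower bound does not carry over.

We find the worst-case cost of both restrictions over every alphabet.
With two or more letters, an $n$-state NFA may need
$(1+o(1))\binom{n}{\lfloor n/2\rfloor}$ states to become atomic or subatomic,
and never needs more. Thus, in the worst case, these classes are asymptotically
no more succinct than residual NFAs, and a minimization method that is confined
to them misses the optimum by an exponential factor. With one letter the cost
is quadratic.

Section~\ref{sec:prelim} gives the definitions and states the main theorem.
The upper bound is proved in Section~\ref{sec:upper}.
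In Section~\ref{sec:witness}, we construct an NFA over two letters and study the
action of words on it. In Section~\ref{sec:lower}, we show that this NFA meets
the bound, and we draw a consequence for the subset construction.
Unary languages are treated in Section~\ref{sec:unary}, and
Section~\ref{sec:conc} lists what remains open.

\section{Automata, Atoms and Complexity Measures}
\label{sec:prelim}

We write an NFA as $\cN=(Q,\Sig,\delta,I,F)$, where $I$ and $F$ are the sets of
initial and final states, and $\delta$ is extended to words and to sets of
states. The \emph{right language} $L_q$ of a state $q$ consists of the words
accepted from $q$. For $S\subseteq Q$, let $K_S=\bigcup_{q\in S}L_q$ and
$\ol S=Q\setminus S$. The set $S$ is \emph{reachable} if $S=\delta(I,w)$ for
some word $w$. If $\cN$ accepts $L$, then the \emph{quotients}
$w^{-1}L=\{x\mid wx\in L\}$ of $L$ are the languages $K_S$ with $S$ reachable.

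Two words lie in the same \emph{atom} of $L$ if they belong to the same
quotients. Words $u$ and $u'$ are \emph{congruent} if
$xuy\in L\Leftrightarrow xu'y\in L$ for all words $x$ and $y$; the classes of
this relation are the \emph{syntactic classes}. Each quotient is a union of
atoms, and each atom is a union of syntactic classes.

An NFA accepting $L$ is \emph{residual}~\cite{DLT02},
\emph{atomic}~\cite{BrTa14}, or \emph{subatomic}~\cite{MMU21} if the right
language of each of its states is a quotient, a union of atoms, or a union of
syntactic classes of $L$, respectively. The least numbers of states of such NFAs
are denoted by $\nres(L)$, $\natm(L)$ and $\nsyn(L)$. For a fixed alphabet
$\Sig$, let $\Mres(n)$, $\Matm(n)$ and $\Msyn(n)$ be the maxima of these
measures over the languages accepted by NFAs with at most $n$ states. Then
\[
\Msyn(n)\le\Matm(n)\le\Mres(n).
\]
Our main result is the following:

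\begin{theorem}
\label{thm:main}
If $|\Sig|\ge2$, then each of $\Msyn(n)$, $\Matm(n)$ and $\Mres(n)$ is
\[
(1+o(1))\binom{n}{\lfloor n/2\rfloor}.
\]
If $|\Sig|=1$, then $\Msyn(n)=\Matm(n)=\Theta(n^2)$.
\end{theorem}

From now on, $k=\lfloor n/2\rfloor$, and $H$ is the binary entropy function.

\section{An Upper Bound}
\label{sec:upper}

A quotient is \emph{prime} if it is not the union of the quotients properly
contained in it. Every quotient is a union of prime quotients, and the prime
quotients of a non-empty language are the states of a residual NFA accepting
it~\cite{DLT02}. Counting them is a question about union-free families of sets,
and the asymptotic answer follows from a theorem of Kleitman~\cite{Kle76}.
We include a short proof of the case we need, using Lubell's method of random
chains~\cite{Lub66}.

\begin{proposition}
\label{prop:upper}
Over any alphabet, $\Mres(n)\le(1+o(1))\binom nk$.
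\end{proposition}
\begin{proof}
Consider an NFA with $n$ states. For each prime quotient $K$, choose one
reachable set $S$ with $K_S=K$. No chosen set $S$ is a union of smaller chosen
sets. Hence $S$ has an element $x_S$ that belongs to no chosen proper subset
of~$S$.

Let $j=\lceil n/2-\sqrt{n\ln n}\,\rceil$. By Hoeffding's inequality, at most
$2^{n+1}/n^2$ subsets of $Q$ have size less than $j$ or greater than $n-j$.
Now order $Q$ at random. For a chosen set $S$ with $j\le|S|\le n-j$, consider
the event that $S$ is an initial segment and $x_S$ is among the first $j$
elements. These events are disjoint: if they held for $S'\subsetneq S$, we would
have $x_S\in S'$. Each has probability
\[
\frac{j}{|S|}\binom{n}{|S|}^{-1}\ge\frac{j}{n-j}\binom nk^{-1}.
\]
So there are at most $\frac{n-j}{j}\binom nk+2^{n+1}/n^2$ prime quotients.
\end{proof}

\section{A Binary Witness}
\label{sec:witness}

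\subsection{Motivation and Outline}

Atoms are coarse when the reachable sets are large, as the next example shows.

\begin{example}
Let $Q=\{0,1,2\}$, and suppose that every reachable set has at least two
elements. Suppose also that $u$ is accepted from states $1$ and $2$ only, and
that $u'$ is accepted from all three states. Then $u$ and $u'$ belong to every
quotient, and so to the same atom. Since $L_0$ contains $u'$ but not $u$, it is
not a union of atoms. \qedb
\end{example}

We shall arrange that almost all sets of size $k$ are reachable, and that almost
none of them has a reachable proper subset. As in~\cite{DLT02}, these sets are
reached by permuting states. The difficulty is to prevent a subatomic NFA from
assembling the corresponding quotients out of a few smaller languages.

To do this, we view each state of a subatomic NFA as a Boolean function on
subsets of $Q$. A quotient is then a disjunction. We show that a state
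shared by two of our quotients contains a conjunction of two variables.
We then take the longest conjunction present in any state, and substitute for
its variables in so many ways that more than $\binom nk$ states are needed.
The substitutions are performed by words, and so most of this section shows how
two letters can operate our NFA like a register machine.

\subsection{The NFA and Its Reachable Sets}

Fix odd primes $r_0<r_1<r_2$. Throughout Sections~\ref{sec:witness}
and~\ref{sec:lower}, $n$ is large, and the implied constants may depend on these
primes. We need integers
\[
\ell_0\sim0.001\,n,\qquad \ell_1\sim0.79\,n,\qquad \ell_2\sim0.209\,n
\]
such that the six numbers $\ell_i$, $r_i$ are pairwise coprime and have sum $n$.
They exist by the prime number theorem for arithmetic progressions. Choose a
prime $\ell_2\sim0.209\,n$. Then choose a prime $\ell_1\sim0.79\,n$ such that the
remainder $\ell_0$ is divisible by no $r_i$; altogether, $\ell_1$ must avoid at
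most two classes modulo each $r_i$. Being smaller than $\ell_1$ and $\ell_2$,
the number $\ell_0$ is coprime to both.

We call the states \emph{cells}. The set $Q$ consists of three \emph{large rings}
$P_i$ with $\ell_i$ cells and three \emph{small rings} $V_i$ with $r_i$ cells,
$i=0,1,2$. The cells of each ring are numbered cyclically from $0$.
Let $V=V_0\cup V_1\cup V_2$. We use the following names:
\begin{itemize}
\item Cell $0$ of $P_i$ is $e_i$, and cell $0$ of $V_i$ is its \emph{head} $h_i$.
\item Cells $1,2,4,5,6,7$ of $P_0$ are $s_1,s_2,d_0,t,d_1,d_2$, in this order.
The last cell of $P_0$ is $f$.
\item Let $g_1=2$, $g_2=20$, and $k_i=\lfloor0.6\,\ell_i/g_i\rfloor$.
For $i=1,2$, the set $X_i$ consists of the $k_i$ cells $0,2,3,\ldots,k_i$ of $P_i$.
\item The first $\omega_i$ cells of $P_i$ form its \emph{window}, where
$\omega_0=9$ and $\omega_1=\omega_2=2$. Its other cells are \emph{data cells}.
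\item The \emph{source cells} are cells $0,\ldots,3$ of $P_0$ and cells $0,1$ of
$P_1$ and $P_2$. The \emph{service cells} are cells $4,\ldots,8$ of $P_0$ and the
three heads.
\end{itemize}
A set of cells is \emph{standard} if it contains every service cell and no source
cell. Let $\sigma$ be the permutation of $Q$ that acts on each $P_i$ as the cycle
$(\omega_i,\omega_i+1,\ldots,\ell_i-2)$ and fixes all the other cells.

\begin{definition}
The \emph{witness} is the NFA $\cN=(Q,\{a,b\},\delta,I,\{f\})$, where $a$ sends
each cell to the next cell of its ring, and $\delta(q,b)=\sigma(\beta(q))$, with
$\beta$ as in Table~\ref{tab:beta}. The set $I$ is a standard set of size $k$
with $I\cap V=\{h_0,h_1,h_2\}$ and
$|I\cap P_i|=\lfloor\ell_i/2-n^{2/3}\rfloor$ for $i=1,2$.
\end{definition}

\begin{table}[hbt]
\caption{The relation $\beta$.}
\label{tab:beta}
{\footnotesize
\begin{center}
$
\begin{array}{|l||l|}
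\hline
q&\beta(q)\\
\hline\hline
e_0&\{e_1\}\cup V\\ \hline
e_1&\{e_2\}\cup V\\ \hline
e_2&\{t\}\cup V\\ \hline
s_i\quad(i=1,2)&X_i\cup\{h_0\}\\ \hline
d_i\quad(i=0,1,2)&\{h_i,h_0\}\\ \hline
h_i\quad(i=0,1,2)&\{d_i,h_0\}\\ \hline
\text{any other cell of }P_i\quad(i=1,2)&\{q,h_i,h_0\}\\ \hline
\text{any other cell}&\{q,h_0\}\\ \hline
\end{array}
$
\end{center}}
\end{table}

Let $L$ be the language of the witness. Note that no set $\delta(q,w)$ is empty.

\begin{lemma}
\label{lem:invariant}
Let $S$ be a reachable set with $|S|<k$. Then $V_0\subseteq S$. Moreover, for
$i=1,2$, if $0<|S\cap P_i|<k_i$, then $V_i\subseteq S$.
\end{lemma}
\begin{proof}
Call a set \emph{marked} if it satisfies both conclusions. We show that the
property of being marked or having at least $k$ elements is preserved by the
letters. This is clear for $a$ and for $\sigma$, so let $S'=\beta(S)$.

If $S$ contains some $e_j$, then $V\subseteq S'$, and $S'$ is marked.
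Suppose it contains none. The map that sends $s_i$ to $e_i$, exchanges $d_i$ and
$h_i$, and fixes the other cells is injective on $S$ and maps $S$ into $S'$.
Hence $|S'|\ge|S|$. Finally, suppose that $S$ is marked. The cells of $V$ other
than the heads are kept, and $h_0\in S'$; thus $V_0\subseteq S'$.
If $0<|S'\cap P_i|<k_i$, then $s_i\notin S$, and so $S'\cap P_i=S\cap P_i$.
Therefore $V_i\subseteq S$ and $h_i\in S'$, which gives $V_i\subseteq S'$.
\end{proof}

\subsection{Configurations and Steps}

A \emph{configuration} $C$ assigns to each cell $q$ a set $C(q)$, its
\emph{content}. A word $w$ changes the content of $q$ to the union of the sets
$C(p)$ with $q\in\delta(p,w)$. The union $\Gamma$ of all the contents never
changes; a cell with content $\Gamma$ is \emph{full}. A configuration is
\emph{open} if its source cells are empty.

We use two kinds of configurations. If $|\Gamma|=1$, then a configuration is
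just the set $S$ of full cells, and $w$ takes it to $\delta(S,w)$.
If each cell $q$ starts with content $\{q\}$, then $\Gamma=Q$, and $w$ produces
the configuration
\[
C_w(q)=\{p\mid q\in\delta(p,w)\}.
\]

Let $E=C(e_0)\cup C(e_1)\cup C(e_2)$. By Table~\ref{tab:beta}, the letter $b$
makes the following simultaneous assignments, and then moves the contents by
$\sigma$:
\begin{equation}
\label{eq:b}
\begin{array}{rll}
e_0,s_1,s_2&\leftarrow\emp,\\
e_i&\leftarrow C(e_{i-1})\cup C(s_i)&(i=1,2),\\
x&\leftarrow C(x)\cup C(s_i)&(x\in X_i\setminus\{e_i\},\ i=1,2),\\
t&\leftarrow C(t)\cup C(e_2),\\
d_i&\leftarrow C(h_i)&(i=0,1,2),\\
h_0&\leftarrow\Gamma,\\
h_i&\leftarrow C(d_i)\cup E\cup\bigcup_{p\in P_i}C(p)&(i=1,2),\\
v&\leftarrow C(v)\cup E&(v\in V\text{ not a head}).
\end{array}
\end{equation}

Since the ring lengths are pairwise coprime, a power of $a$ can rotate the six
rings by independently chosen amounts. By rotating, applying $b$, and rotating
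back, we obtain a word that acts like $b$ with the named cells and $\sigma$
shifted by a chosen \emph{offset} on each ring. We say that the shifted cells
\emph{play} $e_0$, $s_1$, and so on. Offsets that are not mentioned are $0$.

\begin{lemma}[Rearrangement]
\label{lem:rearrange}
Let $\pi$ be a permutation of the data cells that restricts to an even
permutation in each large ring. There is a word that, in any open configuration,
carries the content of each data cell $c$ to $\pi(c)$, and changes no other cells
except possibly the service cells. If these are all full, they remain so.
\end{lemma}
\begin{proof}
Apply $b$ with offset $0$ or $1$ on each large ring. Then the $e_i$ and $s_i$ are
played by source cells, which are empty, and the $d_i$, $h_i$ and $t$ are played
by service cells. So~\eqref{eq:b} can change only service cells, and it changes
nothing if they are all full. On a large ring of length $\ell$ with window length
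$\omega$, the contents are then moved by the cycle
$\rho=(\omega,\ldots,\ell-2)$ or $\rho'=(\omega+1,\ldots,\ell-1)$, according to
the offset.

The permutations obtained from products of these eight words form a group.
Comparing two words whose offsets differ on one ring only, we find in this group
the permutation $\rho^{-1}$ followed by $\rho'$ on that ring, with the identity
on the others. This is the 3-cycle $(\omega,\ell-1,\omega+1)$. Its conjugates by
powers of $\rho$ include $(y,\ell-1,y+1)$ for $\omega\le y\le\ell-3$, and these
generate the alternating group on the data cells of the ring.
\end{proof}

We can now apply~\eqref{eq:b} to cells of our choice. A \emph{step} in an open
configuration is specified by distinct data cells, each in the proper ring,
that are to play $e_0,s_1,s_2,d_0,d_1,d_2,t$ and the cells of $X_1$ and $X_2$,
together with a cell of each $V_i$ that is to play $h_i$. The step has three
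parts:
\begin{enumerate}
\item Lemma~\ref{lem:rearrange} brings the chosen contents to the cells that have
these roles at offset $20$. An even permutation can do this, since many data
cells have no role.
\item The letter $b$ is applied with offset $20$ on the large rings, and with the
chosen offsets on the small rings. The shifted $\sigma$ carries each window
forward by one cell.
\item Each large ring is rotated back by one cell.
\end{enumerate}

Thus a step carries out~\eqref{eq:b} on the chosen cells and leaves the
configuration open. It has two side effects. First, Part~1 may alter the service
cells, unless they are all full. Second, the data cells of each ring are
permuted, in a way that does not depend on their contents. We ignore this
permutation, here and when $b$ is applied with offsets $0$ and $1$, by letting
each data cell keep its name as it is carried along. At the end of a sequence of
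steps, Lemma~\ref{lem:rearrange} gives any desired arrangement of the contents
within each large ring, provided that the ring has two data cells with equal
contents with which to correct the parity. This will always be the case.

\subsection{Typical Sets}

\begin{definition}
A set $S\subseteq Q$ with $|S|=k$ is \emph{typical} if the following hold:
\begin{enumerate}
\item Each large ring has two disjoint intervals on which $S$ has the pattern
that a standard set has on the window of that ring.
\item $2\le|S\cap V_i|<r_i$ for $i=0,1,2$.
\item $\bigl||S\cap P_i|-\ell_i/2\bigr|\le n^{2/3}$ for $i=1,2$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:typical}
Every typical set is reachable. The number of typical sets is at least
$\bigl(1-\sum_{i=0}^2(r_i+2)2^{-r_i}-o(1)\bigr)\binom nk$.
\end{lemma}
\begin{proof}
A uniformly random subset of $Q$ violates Condition~1 or~3 with probability
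$o(n^{-1/2})$, and has size $k$ with probability $\Theta(n^{-1/2})$.
For a random set of size $k$, the intersection with $V$ is asymptotically uniform
on the subsets of $V$. This gives the count.

A typical set $S$ is a rotation of a standard one, so we may assume that it is
standard. Starting from $I$, we use steps in which the cells playing
$d_0,d_1,d_2$ are in the current set, and those playing $e_0,e_1,e_2$ are not.
Such steps keep the set standard. We need two kinds.

In the first, the heads play themselves, and the cells playing $s_i$ and
$X_i\setminus\{e_i\}$ are in the set, while the cell playing $s_{3-i}$ is not.
The step removes one cell of $P_0$ and adds one cell of $P_i$.
In the second, neither of the cells playing $s_1$ and $s_2$ is in the set,
one $h_i$ is played by a cell $v$ outside the set, and the other heads play
themselves. The step removes one cell of $P_0$ and adds $v$.

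We have $k_i\le|I\cap P_i|\le|S\cap P_i|$ for $i=1,2$, and
$I\cap V\subseteq S\cap V$. So these steps lead to a set that agrees with $S$ on
$V$ and has as many cells as $S$ in each large ring. Each $P_i$ has
$\ell_i/2+O(n^{2/3})$ cells in the set throughout, and so the roles can always be
filled. A rearrangement now yields $S$.
\end{proof}

\subsection{Ready Words}

Fix a set $Z$ consisting of six data cells from each large ring, and a set $Y$ of
four further data cells of $P_0$, with $f\notin Z\cup Y$. The remaining data
cells are \emph{registers}; there are $n-O(1)$ of them. Unless we say otherwise,
in a step the $e_i$ and $s_i$ are played by empty cells of $Z$, the $d_i$ and $t$
by the cells of $Y$, the sets $X_i\setminus\{e_i\}$ by registers, and the heads
by themselves.

\begin{definition}
A word $u$ is \emph{ready} if, in $C_u$, the source cells and the cells of $Z$
are empty, and the service cells and the cells of $V\cup Y$ are full.
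\end{definition}

By~\eqref{eq:b}, contents travel from $e_0$ to $e_1$, from $e_1$ to $e_2$, and
from $e_2$ to $t$. Hence, by a few steps that pass through cells of $Z$, we can
empty a data cell and add its content to another data cell of $P_0$, or put it
into an empty data cell of $P_1$ or $P_2$. We call this a \emph{move}.

\begin{lemma}[Merging]
\label{lem:merge}
Let $u$ be ready, and let $\varphi$ be a partial map from registers to registers.
There is a ready word $u'$ such that
$C_{u'}(c)=\bigcup_{\varphi(c')=c}C_u(c')$ for every register $c$.
\end{lemma}
\begin{proof}
Moves keep the service cells and the cells of $V\cup Y$ full. With cells of
$Z\cap P_0$ as buffers, moves can exchange two registers, or merge one register
into another. A move into a cell of $Y$ erases a register. Every partial map is a
product of these operations.
\end{proof}

The next lemma shows that ready words exist, and that they can preserve almost
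all the initial contents.

\begin{lemma}[Reading]
\label{lem:read}
Let $J$ consist of the source cells and any six data cells from each large ring.
Let $G$ consist of the service cells and any $|V|+1$ data cells of
$P_0\setminus J$. There is a ready word $u$ such that the registers of $C_u$
contain sets $\widehat p$, one for each $p\in Q\setminus(J\cup G)$, where
\[
\begin{array}{ll}
\widehat p=\{p\}&\text{if }p\in P_0,\\
\{p\}\subseteq\widehat p\subseteq\{p\}\cup(J\cap P_0)&\text{if }p\in P_1\cup P_2,\\
\widehat p=\{p\}\cup J&\text{if }p\in V.
\end{array}
\]
\end{lemma}
\begin{proof}
We start from $C_\eps$. The data cells of $J$ serve as $Z$, and four data cells
of $G$ serve as $Y$; a final rearrangement puts them in the proper places.

\emph{Emptying $J$.}
Three applications of~\eqref{eq:b} with the same roles empty the five cells
playing the $e_i$ and $s_i$, and add their contents to every non-head cell of $V$.
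Apart from the cells playing $d_i$, $h_i$ and $t$, the only other cells affected
are those playing $X_i$, which receive the content of $s_i$.
Do this with $b$ itself, and then with offset $1$ on the large rings.
The configuration is now open. Do the same with triples of steps, letting cells
of $Z$ play the $e_i$ and $s_i$, until all of $Z$ is empty.
Only subsets of $J$ have passed through the $e_i$, every element of $J$ has done
so, and only subsets of $J\cap P_0$ have passed through the $s_i$.
Hence each cell $p\notin J\cup G$ has a content $\widehat p$ of the stated form.

\emph{Copying $V$.}
For each of the $|V|-3$ non-head cells $v$ of $V$, say $v\in V_i$, make a step in
which $v$ plays $h_i$ and a new data cell of $G\setminus Y$ plays $d_i$.
This puts $\widehat v$ in that data cell. Since $E=\emp$, the other non-head
cells are unchanged.

\emph{Filling.}
The cell $h_0$ has been full since the first $b$. So a step in which a cell of $Z$
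plays $d_0$ fills that cell. Do this twice, and move the two contents to a cell
of $Z\cap P_1$ and a cell of $Z\cap P_2$. These moves fill the non-head cells
of~$V$. As $P_1$ and $P_2$ now have full cells, one more $b$ leaves all three
heads full, and further applications keep them full. Applying $b$ with offset $0$
and then with offset $1$ on $P_0$ fills cells $4,6,7$ and $5,7,8$ of $P_0$.
All the service cells are now full. Finally, move the two auxiliary contents to
the cell of $Y$ that plays $t$. This fills $Y$ and empties $Z$.
\end{proof}

Our last operation spreads contents over large blocks of $P_i$, while leaving one
cell of $V_i$ empty.

\begin{lemma}[Loading]
\label{lem:load}
Let $i\in\{1,2\}$ and $m\ge g_i$, and suppose that $T_0,\ldots,T_m$ are the
contents of distinct registers after some ready word. Let $c_0$ be a register
of $P_0$, and $v$ a non-head cell of $V_i$. Let $U_1,\ldots,U_m$ be disjoint sets
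of registers, of which the first $g_i$ are subsets of $P_i$ of size $k_i$, and
the rest are singletons in $P_{3-i}$. There is a word $w$ such that, in $C_w$:
\begin{enumerate}
\item $c_0$ has content $T_0$, and each cell of $U_j$ has content $T_j$;
\item $v$, the source cells, the cells of $Z$, and the other registers of
$P_1\cup P_2$ are empty.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:merge}, put $T_0$ in $c_0$, put $T_1,\ldots,T_{g_i}$ in other
registers of $P_0$, put $T_j$ in $U_j$ for $j>g_i$, and empty the remaining
registers. All of $P_i$ is now empty. Hence a step in which $v$ plays $h_i$ and an
unused register of $P_0$ plays $d_i$ empties $v$. Next, for $j=1,\ldots,g_i$, make
a step in which the register holding $T_j$ plays $s_i$, and $U_j$ plays $X_i$.
In these steps $E=\emp$, and so $v$ stays empty.
\end{proof}

\section{Subatomic NFAs of the Witness Language}
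\label{sec:lower}

\subsection{Probes and Frames}

A \emph{probe} for a set $T\subseteq Q$ is a ready word $u$ such that $C_u(f)=T$
and all the other registers are empty. A \emph{frame} is a tuple
$(T_0,\ldots,T_m)$ of contents of distinct registers after one ready word.
By Lemma~\ref{lem:merge}, every union of members of a frame has a probe, and so
does $\emp$. The set $Q$ also has a probe: follow any probe by a step in which $f$
plays $d_0$.

Let $B$ be a union of syntactic classes of $L$, and let $T$ have a probe.
We write $B[T]=1$ if the probes for $T$ belong to $B$, and $B[T]=0$ otherwise.

\begin{lemma}
\label{lem:probe}
The value $B[T]$ is well defined, and the following properties hold for sets $T$
and $T'$ that have probes:
\begin{enumerate}
\item If $T$ and $T'$ meet the same reachable sets, then $B[T]=B[T']$.
\item If $S$ is reachable, then $K_S[T]=1$ if and only if $S\cap T\ne\emp$.
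\item For every word $w$, $(w^{-1}B)[T]=B\bigl[\bigcup_{p\in T}C_w(p)\bigr]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ consist of the service cells and $V\cup Y$. If $u$ is a probe for $T$ and
$S\ne\emp$, then $\delta(S,u)$ is $W\cup\{f\}$ if $S$ meets $T$, and is $W$
otherwise. This gives Part~2. It also shows that, under the hypothesis of Part~1,
probes for $T$ and $T'$ act alike on all reachable sets, and so are congruent.
Thus $B[T]$ is well defined, and Part~1 holds. Finally,
$C_{wu}(q)=\bigcup_{p\in C_u(q)}C_w(p)$, and the sets $C_w(p)$ cover $Q$.
Hence $wu$ is a probe for $\bigcup_{p\in T}C_w(p)$.
\end{proof}

Fix a subatomic NFA accepting $L$, and let $\cB$ be the set of right languages of
its states. Every quotient of $L$, and every language $w^{-1}B$ with $B\in\cB$,
is a union of members of $\cB$.

\begin{definition}
The \emph{degree} of $\cB$ is the largest $m$ for which there are $B^*\in\cB$ and
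a frame $(T_0,\ldots,T_m)$ such that, for all $A\subseteq\{1,\ldots,m\}$,
\begin{equation}
\label{eq:and}
B^*\Bigl[T_0\cup\bigcup_{j\in A}T_j\Bigr]=1
\quad\text{if and only if}\quad A=\{1,\ldots,m\}.
\end{equation}
\end{definition}

Let $m$ be the degree, and fix $B^*$ and $(T_0,\ldots,T_m)$ as in the definition.

\subsection{Three Ranges of the Degree}

\begin{proposition}
\label{prop:low}
If $m\le1$, then $|\cB|$ is at least the number of typical sets.
\end{proposition}
\begin{proof}
For each typical $S$, the language $K_S$ is a quotient and $K_S[Q]=1$.
Choose $B_S\in\cB$ with $B_S\subseteq K_S$ and $B_S[Q]=1$. Suppose that
$B_S=B_{S'}=B$ for distinct typical sets $S$ and $S'$.

Take the first of the three sets $P_0$, $P_1\cup P_2$, $V$ on which $S$ and $S'$
differ, and a cell $q$ in it at which they differ. By symmetry, let
$q\in S\setminus S'$. A power of $a$ at the start of a word only renames the cells
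within each ring. So, by Conditions~1 and~2 for typical sets, we may assume that
$S$ is standard and that $q$ is not a service cell. Apply Lemma~\ref{lem:read}
with $J\subseteq\ol S$ and $G\subseteq S\setminus\{q\}$.

Since $\ol S$ meets $V$, the union of the sets $\widehat p$ with
$p\in\ol S\setminus J$ is exactly $\ol S$. By Lemma~\ref{lem:merge},
$(\emp,\ol S,\widehat q\,)$ is a frame. The cells of $\widehat q\setminus\{q\}$
belong to $J$, and lie in those of the three sets that precede the one containing
$q$. There $S$ and $S'$ agree, and so $\widehat q\cap S'=\emp$.
From $B\subseteq K_S\cap K_{S'}$ we now get
\[
B[\emp]=B[\ol S]=B[\widehat q\,]=0.
\]
On the other hand, $V_0\not\subseteq S$, and so by Lemma~\ref{lem:invariant} no
subset of $S\setminus\{q\}$ is reachable. Hence $\ol S\cup\widehat q$ meets every
reachable set, and $B[\ol S\cup\widehat q\,]=B[Q]=1$. This shows that $m\ge2$,
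which is a contradiction.
\end{proof}

For the next two propositions, apply Lemma~\ref{lem:read} with $J$ consisting of
the source cells and $Z$, and with any admissible $G$. Fix a register
$c_0\in P_0\setminus G$. For $A\subseteq Q\setminus(J\cup G)$, write
$\widehat A=\bigcup_{p\in A}\widehat p$; then
$A\subseteq\widehat A\subseteq A\cup J$.

\begin{proposition}
\label{prop:high}
If $m>n/2$, then $|\cB|\ge2^{n-O(1)}$.
\end{proposition}
\begin{proof}
Let $D$ be the set of registers outside $G\cup\{c_0\}$, and let $A\subseteq D$
with $1\le|A|\le m$. By Lemma~\ref{lem:merge}, there is a ready word $w$ that puts
$T_0$ in $c_0$, distributes $T_1,\ldots,T_m$ over the cells of $A$ so that each
gets at least one, and leaves the other registers empty. The cells of $J$ are
empty in $C_w$. By~\eqref{eq:and} and Lemma~\ref{lem:probe}, Part~3, for
$A'\subseteq D$ we have
\[
(w^{-1}B^*)\bigl[\{c_0\}\cup\widehat{A'}\,\bigr]=1
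\quad\text{if and only if}\quad A\subseteq A'.
\]
Choose $B_A\in\cB$ with $B_A\subseteq w^{-1}B^*$ and
$B_A[\{c_0\}\cup\widehat A\,]=1$. Then $A$ is the least set $A'$ for which
$B_A[\{c_0\}\cup\widehat{A'}\,]=1$, and so the $B_A$ are distinct.
As $m>|D|/2$, there are at least $2^{|D|-1}-1$ of them.
\end{proof}

\begin{proposition}
\label{prop:middle}
If $2\le m\le n/2$, then $|\cB|>2^n$.
\end{proposition}
\begin{proof}
Let $i=1$ if $m\le0.208\,n$, and $i=2$ otherwise; write $g=g_i$.
Fix a non-head cell $v\in V_i$, and let $D$ now be the set of registers in
$P_1\cup P_2$. For $A\subseteq D$, put
\[
B\langle A\rangle=B[J\cup\{c_0,v\}\cup A].
\]
The set in brackets is $\widehat{c_0}\cup\widehat v\cup\widehat A$, and so it has
a probe. Call $A$ \emph{minimal for $B$} if $B\langle A\rangle=1$ and
$B\langle A'\rangle=0$ for all $A'\subsetneq A$. In that case
$\widehat{c_0}\cup\widehat v$ and the sets $\widehat p$ with $p\in A$ form a frame
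on which $B$ behaves as in~\eqref{eq:and}. Hence, for $B\in\cB$, every minimal set
has at most $m$ elements.

A \emph{pattern} is a tuple $(U_1,\ldots,U_m)$ as in Lemma~\ref{lem:load}, with
the singletons listed in increasing order. Given a pattern, take the word $w$ of
that lemma. By~\eqref{eq:and} and Lemma~\ref{lem:probe}, Part~3,
$(w^{-1}B^*)\langle A\rangle=1$ if and only if $A$ meets every $U_j$.
Assign to the pattern some $B\in\cB$ with $B\subseteq w^{-1}B^*$ and
$B\langle D\rangle=1$. Every minimal set for $B$ meets each $U_j$ and has at most
$m$ elements. So it consists of exactly one cell from each $U_j$.

We claim that every cell $q\in U_j$ with $j\le g$ lies in a minimal set.
Let $A=(D\setminus U_j)\cup\{q\}$, and let $S$ be a reachable set that misses
$J\cup\{c_0,v\}\cup A$. Then $S\subseteq P_0\cup V\cup(U_j\setminus\{q\})$, and so
$|S|<k$ and $|S\cap P_i|<k_i$. Since $v\notin S$, Lemma~\ref{lem:invariant} gives
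$S\cap P_i=\emp$; thus $S$ misses all of $D$. By Lemma~\ref{lem:probe}, Part~1,
$B\langle A\rangle=B\langle D\rangle=1$. Any minimal set inside $A$ meets $U_j$,
and therefore contains $q$. This proves the claim.

It follows that $B$ determines the singletons of the pattern and the union
$U=U_1\cup\cdots\cup U_g$. We bound the number of ways to recover the blocks.
Go through the minimal sets in a fixed order, and give each cell of $U$ the index
of its block when it first occurs. A minimal set has exactly one cell with each
index $1,\ldots,g$. So, if it has $y$ new cells of $U$, there are at most
$y!\le(g!)^{y/g}$ ways to index them. The numbers $y$ add up to $gk_i$.
Hence $B$ is assigned to at most $(g!)^{k_i}$ patterns.

Let $\lambda$ and $\lambda'$ be the numbers of registers in $P_i$ and $P_{3-i}$.
We have shown that
\[
|\cB|\ge\binom{\lambda}{gk_i}\frac{(gk_i)!}{(k_i!)^g\,(g!)^{k_i}}
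\binom{\lambda'}{m-g}.
\]
Put $\gamma=\log_2g-(\log_2g!)/g$. Since $gk_i=0.6\,\ell_i+O(1)$, Stirling's
formula gives
\[
\log_2|\cB|\ge\ell_i\bigl(H(0.6)+0.6\,\gamma\bigr)
+\log_2\binom{\lambda'}{m-g}-o(n).
\]
Here $H(0.6)>0.97$. If $i=1$, then $\gamma=1/2$ and $0\le m-g\le\lambda'$, and
the right side is at least
\[
0.79\,(0.97+0.3)\,n-o(n)>1.003\,n.
\]
If $i=2$, then $\gamma>1.26$ and $0.26\le(m-g)/\lambda'\le0.64$.
As $H(0.26)>0.82$, the right side is at least
\[
\bigl(0.209\,(0.97+0.6\cdot1.26)+0.79\cdot0.82\bigr)\,n-o(n)>1.008\,n.
\qedhere
\]
\end{proof}

\subsection{The Bound and the Subset Construction}

\begin{theorem}
\label{thm:binary}
If $|\Sig|\ge2$, then $\Msyn(n)\ge(1-o(1))\binom nk$.
\end{theorem}
\begin{proof}
Since $\binom nk=o(2^n)$, Propositions~\ref{prop:low}--\ref{prop:middle} show that,
for all large $n$, $\nsyn(L)$ is at least the number of typical sets.
By Lemma~\ref{lem:typical},
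\[
\liminf_{n\to\infty}\Msyn(n)\Big/\binom nk\ge1-\sum_{i=0}^2(r_i+2)2^{-r_i}
\]
for $\Sig=\{a,b\}$, and the primes $r_i$ can be taken as large as we like.

For a larger alphabet, let each additional letter act as $a$. Words over $\{a,b\}$
that are congruent for $L$ remain congruent for the new language. Hence deleting
the additional letters from a subatomic NFA of the new language leaves a subatomic
NFA of $L$.
\end{proof}

Together with Proposition~\ref{prop:upper}, this proves the first part of
Theorem~\ref{thm:main}.

Brzozowski and Tamm~\cite{BrTa14} proved that the subset construction, restricted
to reachable sets, gives a minimal deterministic automaton if and only if the
reverse of the given NFA is atomic. Reversal does not change the number of states,
and so we have the following consequence:

\begin{corollary}
Let $|\Sig|\ge2$. Every $n$-state NFA has an equivalent NFA with at most
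$(1+o(1))\binom nk$ states whose subset construction is minimal.
For the reverse of the witness, with the $r_i$ growing slowly enough,
$(1-o(1))\binom nk$ states are necessary.
\end{corollary}

\section{Unary Languages}
\label{sec:unary}

Let $\Sig=\{a\}$, and identify $a^y$ with the integer $y$. Atoms and syntactic
classes now coincide, and so $\Msyn(n)=\Matm(n)$. If the minimal deterministic
automaton has a tail of length $\lambda$ and a cycle of length $\mu$, then the
atoms are the singletons $\{y\}$ with $y<\lambda$, and the residue classes modulo
$\mu$ restricted to $y\ge\lambda$.

We use Chrobak's normal form~\cite{Chr86}, whose proof was corrected by
To~\cite{To09}. It states that, if $L$ has an $n$-state NFA, then there are
$\tau=O(n^2)$ and positive integers $c_1,\ldots,c_s$ with sum at most $n$, such
that $\{y\ge0\mid\tau+y\in L\}$ is a union of residue classes modulo these
integers.

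\begin{proposition}
\label{prop:unaryupper}
If $|\Sig|=1$, then $\Matm(n)=O(n^2)$.
\end{proposition}
\begin{proof}
We have $\lambda\le\tau$. The set $K=\{y\ge0\mid\lambda+y\in L\}$ has period $\mu$,
and so it too is a union of residue classes modulo the $c_j$. If it contains a
class modulo $c_j$, then it contains the corresponding class modulo
$\gcd(c_j,\mu)$. Hence $K$ is accepted by disjoint cycles of lengths
$\gcd(c_j,\mu)$. Put a path of $\lambda$ states in front of them to accept $L$.
The states of the path accept quotients, and those of the cycles accept sets of
period $\mu$. This NFA is atomic and has at most $\lambda+n$ states.
\end{proof}

\begin{proposition}
\label{prop:unarylower}
Let $u\ge50$ be even, let $p=u-1$, and let $L=L_1\cup L_2$, where
\[
L_1=\{iu+j\mid0\le j\le i\},\qquad L_2=\{u/2+jp\mid j\ge0\}.
\]
Then $L$ has an NFA with $2u$ states, and $\natm(L)>u^2/20$.
\end{proposition}
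\begin{proof}
The set $L_1$ consists of the sums of copies of $u$ and $u+1$, and so it is
accepted by a cycle of length $u+1$ with one chord. A cycle of length $p$ accepts
$L_2$. Note that a number is in $L_1$ exactly when, on division by $u$, its
remainder is at most its integer quotient. In particular, $L$ is cofinite, and so
every union of atoms is finite or cofinite.

Suppose that an atomic NFA of $L$ has $r\le u^2/20$ states.
Let $j=\lceil r/p\rceil\le u/20+2$ and $y=u/2+jp$. As $y\in L$ and $y\ge r$, an
accepting path for $y$ visits a state $q$ that lies on a cycle of some length
$c\le r$. Thus $y+c$ and $y+2c$ are in $L$.

We first show that $p$ divides $c$. If not, then, since $p$ is odd, neither $y+c$
nor $y+2c$ is in $L_2$. So both are in $L_1$. They are at most $3u^2/20+5u/2$, and
hence their remainders modulo $u$ are at most $\eta=0.15\,u+2.5$.
Then $y=2(y+c)-(y+2c)$ is congruent modulo $u$ to a number between $-\eta$ and
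$2\eta$. But $y\equiv u/2-j$, and $2\eta<u/2-j<u-\eta$.
Therefore $c=\kappa p$, where $1\le\kappa\le u/20+1$.

Let $x<r$ be the length of a path from an initial state to $q$. The right language
of $q$ is infinite, and hence cofinite. So there is a path from $q$ to a final
state whose length $y'$ satisfies $x+y'\not\equiv u/2\pmod p$.
We may assume that $y'<3r$. Indeed, decompose the path into a simple path and
simple cycles. If all the cycles have lengths divisible by $p$, delete them.
Otherwise take a cycle whose length is not divisible by $p$, and a path of length
less than $2r$ from $q$ to a final state that touches it. This path is suitable
either with or without the cycle.

Put $z=x+y'<4r$. For every $\nu\ge0$, the number $z+\nu c$ is in $L$ but not in
$L_2$, and so it is in $L_1$. Write $z=iu+j'$ with $0\le j'\le i<u/5$, and take the
least $\nu$ with $\nu\kappa>j'$. Then
\[
z+\nu c=(i+\nu\kappa-1)\,u+(u+j'-\nu\kappa).
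\]
The remainder here is at least $u-\kappa$, while the integer quotient is less than
$2u/5+\kappa<u-\kappa$. Thus $z+\nu c\notin L_1$, which is a contradiction.
\end{proof}

Taking the largest even $u$ with $2u\le n$, we get $\Matm(n)>(n-3)^2/80$ for
$n\ge100$. With Proposition~\ref{prop:unaryupper}, this completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sec:conc}

For alphabets with at least two letters, we showed that converting an $n$-state
NFA to a subatomic, atomic or residual NFA has the same worst-case cost,
$(1+o(1))\binom{n}{\lfloor n/2\rfloor}$ states. For unary alphabets, we showed that
the first two conversions cost $\Theta(n^2)$ states.

Our results are asymptotic, and the binary witness requires $n$ to be large.
We have not determined the exact maxima, the second-order term in the binary case,
or the constant in the unary case.

\end{document}
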